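\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\U{{\mathbb U}}
\def\T{{\mathcal T}}
\def\ML{{\mathcal{ML}}}
\def\PML{{\mathcal{PML}}}

\begin{document}

\title[Laminations and $6g-5$ curves]{Measured laminations and $6g-5$ curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{measured laminations, intersection numbers, Thurston compactification}
\subjclass{Primary 57K20; Secondary 30F60, 32G15}

\begin{abstract}
Thurston showed that a measured lamination on a closed surface of genus $g\geq 2$ is determined by its intersection numbers with $9g-9$ simple closed curves. We prove that the least number of curves with this property is $6g-5$, and our curves determine hyperbolic structures as well. We also give $6g-5$ weighted pants decompositions whose lengths identify the Thurston compactification with a convex polytope. Both results extend to punctured surfaces. The proofs use path-ordered products of matrices and triangle inequalities among lengths.
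\end{abstract}

\maketitle

\section{Introduction}

Fix an oriented surface $F=F_g^s$ of genus $g$ with $s\geq 0$ punctures for which $k=3g-3+s$ is positive; the case of most interest is $s=0$. A {\it curve} will always mean the isotopy class of a connected, essential and non-peripheral simple closed curve in $F$.

Write $\T(F)$ for the Teichm\"uller space of complete hyperbolic structures of finite area and $\ML(F)$ for the space of compactly supported measured laminations. Each is homeomorphic to $\R^{2k}$, and Thurston's compactification $\overline\T(F)$ adjoins to $\T(F)$ the sphere $\PML(F)$ of projective laminations. A curve $\gamma$ has a length function $\ell_\gamma$ on $\T(F)$ and an intersection function $\iota(\gamma,\cdot)$ on $\ML(F)$.

There is a standard family of $3k$ curves whose lengths determine a hyperbolic structure and whose intersection numbers determine a lamination \cite{FLP,Luo98,Luo10}. For lengths, the best possible count has long been known: on a closed surface it is $6g-5$, by work of Schmutz \cite{Schmutz} (see also \cite{Okumura,Ham1}). For laminations, the closest earlier result is due to Hamenst\"adt \cite{Ham2}, who for $s\geq 1$ used $2k+1$ length functions to identify $\overline\T(F)$ with a convex polytope in $\R P^{2k}$. Her construction rests on ideal arcs based at a cusp, so it is not available when $F$ is closed. Gendulphe and Komori \cite{GK} obtained a polytope for one closed non-orientable surface, the sum of three projective planes. To our knowledge, the following has remained open.

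\begin{question}\label{quest}
How many curves are needed in order that their intersection numbers determine every measured lamination? In particular, on a closed surface, can Thurston's $9g-9$ be lowered to $6g-5$?
\end{question}

We settle this question for all $F$, with curves that are easy to describe.

Choose a pants decomposition $K_1,\ldots,K_k$, numbered so that each $K_i$ with $i\geq 2$ shares a pair of pants with an earlier curve. The component $F_i$ of $F-\bigcup_{j\neq i}K_j$ that contains $K_i$ is a one-holed torus or a four-holed sphere. Choose curves $K_i',K_i''$ in $F_i$ so that $K_i,K_i',K_i''$ have pairwise intersection number one in the first case and two in the second. Let $\tau_i$ and $\sigma_i$ be the Dehn twists along $K_i$ and $K_i'$, respectively, and put
$$A_0=K_1,\qquad B_i=\sigma_i(A_{i-1}),\qquad A_i=\sigma_i^2(A_{i-1}),\qquad i=1,\ldots,k.$$
For a positive integer $n$, define
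$$\Gamma_n=\{A_k\}\cup\{\tau_i^{n}(B_i),\ \tau_i^{-n}(B_i):i=1,\ldots,k\}.$$
All of these curves have the topological type of $K_1$, which may be prescribed at will. Our main result is as follows.

\begin{theorem}\label{mainthm}
For all large $n$, the intersection numbers with the curves of $\Gamma_n$ embed $\ML(F)$ in $\R^{2k+1}$, and their lengths embed $\T(F)$ in $\R^{2k+1}$. No family of fewer than $2k+1=6g-5+2s$ curves determines every measured lamination.
\end{theorem}

In particular, $\Gamma_n$ embeds $\PML(F)$ in $\R P^{2k}$. If disjoint unions of curves are allowed, then Hamenst\"adt's polytope has a counterpart on every surface, closed or not.

\begin{theorem}\label{polytope}
The lengths of the $2k+1$ weighted pants decompositions
$$\sum_j K_j,\qquad K_i'+2\sum_{j\neq i}K_j,\qquad K_i''+2\sum_{j\neq i}K_j,\qquad i=1,\ldots,k,$$
define a homeomorphism of $\T(F)$ onto the interior of a compact convex polytope $\Pi\subset\R P^{2k}$. Their intersection numbers extend it to a homeomorphism of $\overline\T(F)$ onto $\Pi$.
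\end{theorem}

Three examples may help to place these statements.

\begin{example}\label{torus}
If $F=F_1^1$, then $\ML(F)=\R^2/\pm$, and the intersection numbers of $\pm(p,q)$ with $K_1,K_1',K_1''$ are $|p|,|q|,|p+q|$. These triples fill the boundary of the cone defined by the triangle inequalities, and $\Pi$ is a triangle. Since $(1,1,1)$ lies inside this cone, a triple on the boundary can be recovered from the differences of its entries.
\end{example}

\begin{example}
If $F=F_2^0$, take $K_1,K_2,K_3$ non-separating. The seven curves of Theorem~\ref{mainthm} are the images of $K_1$ under
$$\tau_1^{\pm n}\sigma_1,\qquad \tau_2^{\pm n}\sigma_2\sigma_1^2,\qquad \tau_3^{\pm n}\sigma_3\sigma_2^2\sigma_1^2,\qquad \sigma_3^2\sigma_2^2\sigma_1^2.$$
\end{example}

\begin{example}
A family that determines laminations and contains a pants decomposition has at least $3k$ members (Proposition~\ref{lower}), so $9g-9$ is optimal among families of that kind. By the same proposition, any two curves in a determining family of size $2k+1$ must cross.
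\end{example}

We work with hyperbolic structures and reach laminations by scaling, so we need Lipschitz estimates that hold uniformly on $\T(F)$. Traces are computed (in $\S$3) from path-ordered products of matrices, a device of Thurston and Fock \cite{Fock} which was used for asymptotic estimates of traces in \cite{PM}. In Fenchel--Nielsen coordinates, the logarithm of a trace is a sum of one term for each $K_i$, together with an error. This is in the spirit of Mirzakhani's theorem \cite{Mirz} that lengths are asymptotically piecewise linear in these coordinates.

Our curves are arranged so that the terms can be recovered one at a time from differences, as in Example~\ref{torus}. The difficulty is that the errors are not small in the Lipschitz sense. However, they depend on the twist along $K_i$ only through a truncation of it, and the pair $\tau_i^{\pm n}(B_i)$ measures this truncation. The necessary calculation in two variables is made in $\S$4, and Theorem~\ref{mainthm} follows in $\S$5 by one induction up the pants decomposition and another down it. Theorem~\ref{polytope} is derived in $\S$6 from Fricke's trace relations, and $\S$7 records what is left open.

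\section{Pants and laminations}

Let $l_i$ be {\it half} the length of $K_i$, and let $t_i$ be {\it half} the twist along $K_i$. The twist is measured as usual \cite{Buser}, as the signed distance between the feet of chosen seams on the two sides. These Fenchel--Nielsen coordinates identify $\T(F)$ with $\U^k$, where $\U=\R_{>0}\times\R$. We choose the handedness of $\tau_i$ so that the length of $\tau_i^n(\gamma)$ is obtained from that of $\gamma$ by substituting $t_i+nl_i$ for $t_i$.

We shall use the following standard facts; see \cite{FLP,PH}, and see \cite{Luo98} and \cite[\S7]{Luo10} for part d) in this form. Here $\mathcal S$ denotes the set of all curves.

\begin{theorem}[Thurston]\label{background}\ 

\noindent{\bf a)} Intersection numbers identify $\ML(F)$ with the closure in $\R^{\mathcal S}$ of the set of weighted curves.

\noindent{\bf b)} There is a homeomorphism $(\R^2/\pm)^k\to\ML(F)$ under which the lamination with coordinates $\pm(m_i,u_i)$ meets $K_i$ with measure $|m_i|$.

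\noindent{\bf c)} Lengths and intersection numbers embed $\T(F)$ and $\PML(F)$ disjointly in $P(\R^{\mathcal S})$, and the union $\overline\T(F)$ is compact. If $X_m\in\T(F)$ tends to $[\mu]$, then there are $\epsilon_m\to0$ with $\epsilon_m\ell_\gamma(X_m)\to\iota(\gamma,\mu)$ for all $\gamma$.

\noindent{\bf d)} A point of $\T(F)$ is determined by the lengths of the $3k$ curves $K_i,K_i',K_i''$, and a point of $\ML(F)$ is determined by its intersection numbers with them.
\end{theorem}

The next lemma is all we need to know about $A_i$ and $B_i$.

\begin{lemma}\label{pattern}
There are positive integers $d_1,\ldots,d_k$ so that
$$\iota(A_i,K_j)=\begin{cases}2d_j,&j\leq i,\\ 0,&j>i,\end{cases}\qquad
\iota(B_i,K_j)=\begin{cases}2d_j,&j<i,\\ d_i,&j=i,\\ 0,&j>i.\end{cases}$$
\end{lemma}

\begin{proof}
The claim holds for $A_0$, so assume it for $A_{i-1}$. The twist $\sigma_i$ fixes $K_j$ for $j\neq i$ and hence preserves intersection numbers with it. The twist inequality \cite[Proposition 3.4]{FM} reads
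$$\bigl|\iota(\sigma_i^m(A_{i-1}),K_i)-|m|\,\iota(K_i',A_{i-1})\,\iota(K_i',K_i)\bigr|\leq\iota(A_{i-1},K_i)=0,$$
so we may take $d_i=\iota(K_i',A_{i-1})\,\iota(K_i',K_i)$ provided this is positive.

Positivity is clear for $i=1$. For $i\geq2$, some $K_j$ with $j<i$ lies in the boundary of $F_i$, so the geodesic $A_{i-1}$ contains an essential arc in $F_i$. The components of $F_i-(K_i\cup K_i')$ are peripheral annuli, so this arc meets $K_i\cup K_i'$. It misses $K_i$ and therefore meets $K_i'$.
\end{proof}

\begin{proposition}\label{lower}
Suppose that the intersection numbers with a finite set $\Gamma$ of curves determine every measured lamination and that $\Gamma$ contains $r$ pairwise disjoint curves. Then $\Gamma$ has at least $2k+r$ members.
\end{proposition}

\begin{proof}
Apply Theorem~\ref{background}b) to a pants decomposition containing the $r$ curves. In $\R^{2k}$, consider the unit sphere about the point where all $m_i=0$ and all $u_i=2$. Every $u_i$ is positive on this sphere, so its points represent distinct laminations. Antipodal points have opposite $m_i$, and hence the same intersection numbers with the $r$ curves. If $\Gamma$ had at most $2k-1$ further members, then by the Borsuk--Ulam theorem some antipodal pair would have the same intersection numbers with these as well.
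\end{proof}

\section{Traces}

An {\it exponential sum} is a non-empty finite sum of terms $ce^L$, where $c>0$ and $L$ is a linear form. Its logarithm is Lipschitz, since the gradient of the logarithm is an average of the forms $L$.

Consider a hyperbolic pair of pants whose cuffs have half-lengths $a,b,c$, where zero stands for a cusp. A simple geodesic arc perpendicular to the boundary at both ends is a {\it seam} if it joins two different cuffs and a {\it loop} otherwise. For the purpose of locating feet, the simple perpendicular from a cuff to a cusp also counts as a seam. The feet of the two seams on a cuff are antipodal.

\begin{lemma}\label{pants}\ 

\noindent{\bf a)} Suppose that a seam or loop of length $2h$ has its ends on cuffs of half-lengths $a,a'>0$. Then
$$\cosh^2h\,\sinh a\sinh a'\quad\text{and}\quad\sinh^2h\,\sinh a\sinh a'$$
are exponential sums in the three half-lengths, and $0<\log\coth h\leq\min(a,a')$.

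\noindent{\bf b)} The feet of the loop on a cuff of half-length $a$ lie at distance $f$ on either side of the foot of a seam, where $0<f<a$ and $f$ is a smooth Lipschitz function of the half-lengths.
\end{lemma}

\begin{proof}
We use the formulae for right-angled hexagons and pentagons \cite[Chapter 2]{Buser}, which persist for cusps by continuity. For a seam, with $a'=b$, they give
$$\aligned 2\cosh^2h\,\sinh a\sinh b&=\cosh c+\cosh(a+b),\\
2\sinh^2h\,\sinh a\sinh b&=\cosh c+\cosh(a-b),\endaligned$$
and the ratio of the right sides is at most $e^{2\min(a,b)}$.

A loop cuts each of the two hexagons into pentagons, in which $\sinh h\sinh f=\cosh b$ and $\sinh h\sinh(a-f)=\cosh c$. Solving, we find
$$e^{2f}=\frac{e^a\cosh b+\cosh c}{e^{-a}\cosh b+\cosh c},$$
which proves b), and
$$\sinh^2h\,\sinh^2a=\cosh^2b+\cosh^2c+2\cosh a\cosh b\cosh c.$$
This is an exponential sum with constant term $1$, so it remains an exponential sum after adding $\sinh^2a$. Finally, $\coth^2h\leq1+\sinh^2f\leq e^{2a}$.
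\end{proof}

Define functions on $\T(F)$ by
$$\Lambda_\gamma=\log\bigl(2\cosh(\ell_\gamma/2)\bigr),\qquad \alpha_i=\alpha(l_i,t_i),\quad\text{where}\quad\alpha(l,t)=\log\frac{\cosh t}{\sinh l}.$$
If $\gamma$ is not one of the $K_i$, put $N_i=\iota(\gamma,K_i)$ and define the error $E_\gamma$ by
\begin{equation}\label{error}
\Lambda_\gamma=\sum_iN_i\alpha_i+E_\gamma .
\end{equation}

\begin{proposition}\label{trace}
For each such $\gamma$ and every sufficiently large $M$, we have on all of $\T(F)$ and for every $i$ that
$$\Bigl|\frac{\partial E_\gamma}{\partial l_i}\Bigr|\leq M,\qquad
N_i\tanh(t_i-Ml_i)\leq\frac{\partial\Lambda_\gamma}{\partial t_i}\leq N_i\tanh(t_i+Ml_i).$$
\end{proposition}

\begin{proof}
Suppose that the geodesic $\gamma$ crosses $K_{i(1)},\ldots,K_{i(r)}$ in this cyclic order. The arc of $\gamma$ after the $p$th crossing is homotopic, with its ends gliding on the cuffs, to a seam or loop, say of length $2h_p$. Thus $\gamma$ is homotopic to a path which alternately slides along a pants curve and traverses a seam or loop.

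Write the signed length of the $p$th slide as $2(t_{i(p)}+\delta_p)$. Its sign refers to the left and right of the path and does not depend on the direction of crossing. The quantity $2\delta_p$ is a fixed integer multiple of $l_{i(p)}$ plus at most two terms $\pm f$ from Lemma~\ref{pants}b). Hence $\delta_p$ is a Lipschitz function of $l=(l_1,\ldots,l_k)$, and $\delta_p/l_{i(p)}$ is bounded.

Carry a frame along this path, keeping it facing across the pants curves. It moves alternately sideways and forward, so the holonomy of $\gamma$ is conjugate to the path-ordered product
$$\prod_{p=1}^r\begin{pmatrix}e^{t_{i(p)}+\delta_p}&0\\0&e^{-t_{i(p)}-\delta_p}\end{pmatrix}
\begin{pmatrix}\cosh h_p&\sinh h_p\\ \sinh h_p&\cosh h_p\end{pmatrix}.$$
Expanding the trace gives
\begin{equation}\label{statesum}
e^{\Lambda_\gamma}\prod_i(\sinh l_i)^{N_i}=\sum_{\epsilon\in\{\pm1\}^r}\exp\Bigl(\sum_p\epsilon_pt_{i(p)}+W_\epsilon(l)\Bigr),
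\end{equation}
where
$$W_\epsilon=\sum_p\Bigl(\epsilon_p\delta_p+\log\bigl(H_p\sqrt{\sinh l_{i(p)}\sinh l_{i(p+1)}}\,\bigr)\Bigr).$$
Here indices are cyclic, and $H_p$ is $\cosh h_p$ if $\epsilon_p=\epsilon_{p+1}$ and $\sinh h_p$ otherwise. By Lemma~\ref{pants}a), for large $M$ the partial derivatives of every $W_\epsilon$ are bounded by $M$, and reversing the single sign $\epsilon_p$ changes $W_\epsilon$ by at most $2|\delta_p|+2l_{i(p)}\leq2Ml_{i(p)}$.

Normalize the terms on the right of \eqref{statesum} to form a probability distribution on the sign vectors. The logarithm of the left side is $E_\gamma+\sum N_i\log\cosh t_i$. Therefore $\partial E_\gamma/\partial l_i$ is the mean of $\partial W_\epsilon/\partial l_i$, which proves the first estimate. Likewise, $\partial\Lambda_\gamma/\partial t_i$ is the sum of the means of the $N_i$ signs $\epsilon_p$ with $i(p)=i$. Conditioned on all the other signs, the mean of such an $\epsilon_p$ is $\tanh(t_i+w)$ for some $w$ with $|w|\leq Ml_i$. This proves the second estimate.
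\end{proof}

For a positive integer $M$, the {\it truncated twist} is
$$\kappa(l,t)=\log\frac{\cosh(t+Ml)}{\cosh(t-Ml)},\qquad\kappa_i=\kappa(l_i,t_i).$$
It is strictly increasing in $t$, and $|\partial\kappa/\partial l|\leq2M$. Whenever two points are being compared, $\Delta$ will denote the difference between the values of a function at these points. On $\T(F)$, we write $\|\Delta l\|=\max_i|\Delta l_i|$.

\begin{corollary}\label{lipschitz}
For $\gamma$ and $M$ as in Proposition~\ref{trace}, there is a constant $C$ so that any two points of $\T(F)$ satisfy
$$|\Delta E_\gamma|\leq C\|\Delta l\|+\sum_iN_i|\Delta\kappa_i|.$$
\end{corollary}

\begin{proof}
The proposition gives $|\partial E_\gamma/\partial t_i|\leq N_i\,\partial\kappa_i/\partial t_i$. Pass from $(l,t)$ to $(l,t')$ one coordinate at a time. The $i$th step changes $E_\gamma$ by at most
$$N_i|\kappa(l_i,t_i')-\kappa(l_i,t_i)|\leq N_i(|\Delta\kappa_i|+2M|\Delta l_i|).$$
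Passing on to $(l',t')$ changes it by at most $kM\|\Delta l\|$.
\end{proof}

\begin{corollary}\label{ray}
For each weighted curve $\mu$, there is a path $X_v$ in $\T(F)$ along which $\Lambda_\gamma/v$ and $\ell_\gamma/(2v)$ both tend to $\iota(\gamma,\mu)$ as $v\to\infty$, for every curve $\gamma$.
\end{corollary}

\begin{proof}
Proposition~\ref{trace} holds for any pants decomposition, so we may suppose that $\mu=wK_1$. Put $t_1=wv$ and fix the other coordinates. The lengths of the pants curves are constant, and for any other $\gamma$ we have $d\Lambda_\gamma/dv\to wN_1$. Finally, $0\leq\Lambda_\gamma-\ell_\gamma/2\leq\log2$.
\end{proof}

Say that a finite set $\Gamma$ of curves {\it controls} a function $h$ on $\T(F)$ if there is a constant $C$ so that $|\Delta h|\leq C\max_{\beta\in\Gamma}|\Delta\ell_\beta|$ for all pairs of points. A Lipschitz function of controlled functions is controlled.

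\begin{proposition}\label{criterion}
Suppose that for some positive integer $M$, the set $\Gamma$ controls $l_i$, $\alpha_i$ and $\kappa_i$ for all $i$. Then lengths embed $\T(F)$ in $\R^\Gamma$, and intersection numbers embed $\ML(F)$ in $\R^\Gamma$.
\end{proposition}

\begin{proof}
The first assertion holds because $t_i$ is a continuous function of $(l_i,\kappa_i)$.

Fix $i$, and put $\omega_m=\alpha(l_i,t_i+mMl_i)$ for $m\in{\mathbb Z}$. The identity $\cosh(x+y)\cosh(x-y)=\cosh^2x+\sinh^2y$ yields the relation of Ptolemy type
$$e^{\omega_{m+1}}e^{\omega_{m-1}}=e^{2\omega_m}+\Bigl(\frac{\sinh Ml_i}{\sinh l_i}\Bigr)^2.$$
The right side is an exponential sum in $\omega_m$ and $l_i$. Hence $\omega_{m+1}+\omega_{m-1}$ is controlled whenever $\omega_m$ is. Since $\omega_0=\alpha_i$ and $\omega_1-\omega_{-1}=\kappa_i$, every $\omega_m$ is controlled. So is $\omega_m-\omega_{-m}$, which is the truncated twist with $mM$ in place of $M$. By \eqref{error} and Corollary~\ref{lipschitz}, $\Gamma$ controls $\Lambda_\gamma$ for every curve $\gamma$; for the $K_i$ this is immediate.

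Apply this to the paths of Corollary~\ref{ray} for two weighted curves $\mu,\mu'$, divide by $v$, and let $v\to\infty$. We obtain
$$|\iota(\gamma,\mu)-\iota(\gamma,\mu')|\leq C_\gamma\max_{\beta\in\Gamma}|\iota(\beta,\mu)-\iota(\beta,\mu')|,$$
with $C_\gamma$ independent of $\mu,\mu'$. By Theorem~\ref{background}a), the inequality extends to all laminations and shows that $\ML(F)\to\R^\Gamma$ is injective with continuous inverse on its image.
\end{proof}

\section{Twists}

In this section, there is only one pair of coordinates $(l,t)\in\U$. Let $M$ be a positive integer, and let $\phi$ be a smooth function on $\U$ satisfying
\begin{equation}\label{admissible}
|\phi_l|\leq M,\qquad\tanh(t-Ml)\leq\phi_t\leq\tanh(t+Ml),
\end{equation}
where subscripts denote partial derivatives. For $n\geq2000M$, define
\begin{equation}\label{DG}
\aligned D(l,t)&=\phi(l,t+nl)-\phi(l,t-nl),\\
G(l,t)&=\phi(l,t+nl)+\phi(l,t-nl)-2\log\sinh l-4\alpha(l,t).\endaligned
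\end{equation}
Put $p=\phi_t(l,t+nl)$, $q=\phi_t(l,t-nl)$ and $r=\tanh t$. Then
\begin{equation}\label{order}
-1<q\leq\tanh(t-\tfrac34nl)<r<\tanh(t+\tfrac34nl)\leq p<1,
\end{equation}
and there are functions $e_1,e_2$ bounded in absolute value by $2M$ so that
\begin{equation}\label{partials}
\aligned D_t&=p-q,&\qquad D_l&=n(p+q)+e_1,\\
G_t&=p+q-4r,&\qquad G_l&=n(p-q)+2\coth l+e_2.\endaligned
\end{equation}
What matters in the next two lemmas is that the constants depend on neither $n$ nor $\phi$.

\begin{lemma}\label{first}
Any two points of $\U$ satisfy $|\Delta\kappa|\leq|\Delta D|+12M|\Delta l|$.
\end{lemma}

\begin{proof}
We have $D_t>0$, and $D\to\pm2nl$ as $t\to\pm\infty$. Thus $(l,D)$ is a system of coordinates on $\U$ ranging over the convex set $|D|<2nl$, and it is enough to bound the derivatives of $\kappa$ in these coordinates. Put $p_0=\tanh(t+Ml)$, $q_0=\tanh(t-Ml)$ and $\theta=(p_0-q_0)/(p-q)$. Then $0<\theta\leq1$ by \eqref{order}, and
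$$d\kappa=\theta\,dD+\bigl[M(p_0+q_0)-\theta e_1-n\theta(p+q)\bigr]dl.$$
It remains to show that $n\theta|p+q|\leq8M$.

Suppose that $t\geq nl/2$. By \eqref{order}, $p-q$ is at least the integral of $\cosh^{-2}$ over $[t-nl/2,t+Ml]$, while $p_0-q_0$ is its integral over the final subinterval of length $2Ml$. The integrand is decreasing there, so $\theta\leq4M/n$, as required. The case $t\leq-nl/2$ is symmetric.

Suppose that $|t|\leq nl/2$, and put $v=nl/4$. Both $p$ and $-q$ lie between $\tanh v$ and $1$, so $|p+q|\leq1-\tanh v$ and $p-q\geq2\tanh v$. Since $p_0-q_0\leq2Ml$, we get
$$n\theta|p+q|\leq4Mv(\coth v-1)=4M\,\frac{2v}{e^{2v}-1}\leq4M.\qedhere$$
\end{proof}

\begin{lemma}\label{second}
Any two points of $\U$ satisfy
$$n|\Delta l|+|\Delta\alpha|\leq1100\,(|\Delta D|+|\Delta G|).$$
\end{lemma}

\begin{proof}
Let $J=D_tG_l-D_lG_t$. From \eqref{partials}, we find $|J-J_0|\leq16M$, where
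$$J_0=4n\bigl[r^2+(p-r)(r-q)\bigr]+2(p-q)\coth l.$$
All three terms are non-negative, and we claim that $J_0\geq n/60$. If $|t|\geq1$, then the term $4nr^2$ suffices. If $|t|\leq1$, put $v=\min(1,\frac34nl)$. Since $\cosh^22<15$, both $p-r$ and $r-q$ are at least $v/15$ by \eqref{order}. For $v=1$, this gives $J_0\geq4n/225$, and for $v<1$, it gives $J_0\geq4v/(15l)=n/5$. The claim follows. As $16M\leq n/125$, we conclude that
$$J\geq\tfrac12J_0\geq\max\bigl\{n/120,\ (p-q)\coth l\bigr\}.$$

In particular, $(D,G):\U\to\R^2$ is a local diffeomorphism. Inverting its derivative and using $d\alpha=r\,dt-\coth l\,dl$, we obtain
$$\aligned J\,dl&=(p-q)\,dG-(p+q-4r)\,dD,\\
J\,d\alpha&=\bigl[r(n(p-q)+e_2)+(p+q-2r)\coth l\bigr]dD\\
&\qquad-\bigl[r(n(p+q)+e_1)+(p-q)\coth l\bigr]dG.\endaligned$$
Since $|p+q-2r|\leq p-q$, each square bracket is at most $3n+J$ in absolute value. Therefore
\begin{equation}\label{infinitesimal}
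n|dl|\leq720(|dD|+|dG|),\qquad|d\alpha|\leq361(|dD|+|dG|).
\end{equation}

Give $\U$ the metric $dD^2+dG^2$. By \eqref{infinitesimal}, each bounded set lies in a set of the form $\{l\leq R,\ \alpha\leq R\}$. The latter is compact, since on it we have $1\leq\cosh t\leq e^R\sinh l\leq e^R\sinh R$. The metric is thus complete, so the local isometry $(D,G)$ is a covering of $\R^2$ and hence a diffeomorphism. The lemma follows by integrating \eqref{infinitesimal} along a straight segment in $\R^2$.
\end{proof}

\section{Proof of main result}

\begin{theorem}\label{control}
Let $M$ be a positive integer for which Proposition~\ref{trace} holds for $A_k,B_1,\ldots,B_k$. Then for all large $n$, the set $\Gamma_n$ controls $l_i$, $\alpha_i$ and $\kappa_i$ for all $i$.
\end{theorem}

\begin{proof}
Let $n\geq2000M$. Given $X=(l,t)$ and $X'=(l',t')$ in $\T(F)$, put
$$\eta=\max_{\gamma\in\Gamma_n}|\Delta\ell_\gamma|,\qquad\delta=\eta+\|\Delta l\|.$$
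Note that $|\Delta\Lambda_\gamma|\leq\eta$ for $\gamma\in\Gamma_n$. The constants implied by the symbol $O$ below are independent of $X$, $X'$ and $n$.

Let $X[u,v]$ denote the point $X$ with its $i$th pair of coordinates replaced by $(u,v)$, and define
$$\phi_i^X(u,v)=\log\cosh v+\frac1{d_i}E_{B_i}(X[u,v]).$$
This function satisfies \eqref{admissible} by Proposition~\ref{trace}, and we let $D_i^X,G_i^X$ be the corresponding functions \eqref{DG}. Write $\Lambda_i^\pm$ for $\Lambda_\gamma$ when $\gamma=\tau_i^{\pm n}(B_i)$, and put $S_i=\sum_{j\leq i}2d_j\alpha_j$. By Lemma~\ref{pattern},
$$\Lambda_i^\pm(X)=S_{i-1}(X)+d_i\bigl[\phi_i^X(l_i,t_i\pm nl_i)-\log\sinh l_i\bigr],$$
and consequently
$$\aligned d_iD_i^X(l_i,t_i)&=(\Lambda_i^+-\Lambda_i^-)(X),\\
d_iG_i^X(l_i,t_i)&=(\Lambda_i^++\Lambda_i^--2S_i)(X).\endaligned$$

The same identities hold at $X'$ with $\phi_i^{X'}$ in place of $\phi_i^X$. The points $X[u,v]$ and $X'[u,v]$ have the same $\kappa_i$, and $B_i$ misses $K_j$ for $j>i$. Corollary~\ref{lipschitz} therefore shows that $\phi_i^X-\phi_i^{X'}=O(\delta_i)$ uniformly on $\U$, where
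$$\delta_i=\delta+\sum_{j<i}|\Delta\kappa_j|.$$
Let $\Delta D_i$ and $\Delta G_i$ be the increments of the functions $D_i^X$ and $G_i^X$ from $(l_i,t_i)$ to $(l_i',t_i')$. We have shown that
\begin{equation}\label{increments}
\Delta D_i=O(\delta_i),\qquad\Delta G_i=O(\delta_i+|\Delta S_i|).
\end{equation}

We first go up the pants decomposition. By Lemma~\ref{first} and \eqref{increments}, we have $\Delta\kappa_i=O(\delta_i)$. Since $\delta_1=\delta$, induction on $i$ gives
\begin{equation}\label{up}
\Delta\kappa_i=O(\delta)\quad\text{and}\quad\delta_i=O(\delta),\qquad i=1,\ldots,k.
\end{equation}

We now come back down. Since $S_k=\Lambda_{A_k}-E_{A_k}$, Corollary~\ref{lipschitz} and \eqref{up} give $\Delta S_k=O(\delta)$. Suppose that $\Delta S_i=O(\delta)$. Then both increments in \eqref{increments} are $O(\delta)$, and Lemma~\ref{second} gives
\begin{equation}\label{down}
n|\Delta l_i|+|\Delta\alpha_i|=O(\delta).
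\end{equation}
Hence $\Delta S_{i-1}=\Delta S_i-2d_i\Delta\alpha_i=O(\delta)$, and by descending induction \eqref{down} holds for all $i$.

In particular, $n\|\Delta l\|\leq C(\eta+\|\Delta l\|)$ for a constant $C$ independent of $n$. If also $n\geq2C$, then $\|\Delta l\|\leq\eta$, so $\delta\leq2\eta$. The theorem now follows from \eqref{up} and \eqref{down}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
The two embeddings are provided by Theorem~\ref{control} and Proposition~\ref{criterion}. The lower bound is the case $r=1$ of Proposition~\ref{lower}.
\end{proof}

\section{Polytopes}

Give $\R^{3k}$ the coordinates $(x_i,y_i,z_i)$, for $i=1,\ldots,k$. For $X\in\T(F)$, let $\xi(X)\in\R^{3k}$ list the half-lengths of $K_i,K_i',K_i''$. For $\mu\in\ML(F)$, let $\xi(\mu)$ list the intersection numbers with the same curves. Both maps are injective by Theorem~\ref{background}d).

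Write $\hat x=2\cosh x$. On $\T(F)$, Fricke's relation for $F_i$ (see \cite{Luo98} or \cite[\S\S3--4]{Luo10}) reads
\begin{equation}\label{fricke}
\hat x_i\hat y_i\hat z_i-\hat x_i^2-\hat y_i^2-\hat z_i^2+4=Q_i.
\end{equation}
Here $Q_i=2+\hat a$ for a torus whose boundary has half-length $a$, and
$$\aligned Q_i&=(\hat a\hat b+\hat c\hat d)\hat x_i+(\hat a\hat c+\hat b\hat d)\hat y_i+(\hat a\hat d+\hat b\hat c)\hat z_i\\
&\qquad+\hat a^2+\hat b^2+\hat c^2+\hat d^2+\hat a\hat b\hat c\hat d\endaligned$$
for a sphere whose boundary components, suitably ordered, have half-lengths $a,b,c,d$. Each of $a,b,c,d$ is either zero or some $x_j$ with $j\neq i$, so $Q_i$ is an exponential sum on $\R^{3k}$. Define a finite set $\mathcal Q_i$ of linear forms and positive coefficients $c_L$ by
$$Q_i=e^{x_i+y_i+z_i}\sum_{L\in\mathcal Q_i}c_Le^{-L}.$$
The left side of \eqref{fricke} factors, as in Heron's formula, into
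$$e^{x_i+y_i+z_i}\prod_{L\in\mathcal H_i}(1-e^{-L}),$$
where $\mathcal H_i$ consists of the four forms
$$x_i+y_i+z_i,\qquad y_i+z_i-x_i,\qquad z_i+x_i-y_i,\qquad x_i+y_i-z_i.$$

Let $\bar\rho_i$ be the minimum of the forms in $\mathcal H_i\cup\mathcal Q_i$, and let $\mathcal C$ be the convex polyhedral cone on which every $\bar\rho_i\geq0$. The triangle inequalities place $\mathcal C$ in the non-negative orthant. None of these forms is identically zero, so the interior $\mathcal C^\circ$ is the set where all of them are positive. On $\mathcal C^\circ$, put
$$\rho_i=\sum_{L\in\mathcal H_i}\log(1-e^{-L})-\log\sum_{L\in\mathcal Q_i}c_Le^{-L}.$$
Visibly, $\rho_i(u\xi)$ is a strictly increasing function of $u>0$ for each $\xi\in\mathcal C^\circ$.

\begin{lemma}\label{cone}
For $X\in\T(F)$, we have $\xi(X)\in\mathcal C^\circ$ and $\rho_i(\xi(X))=0$ for all $i$. For $\mu\in\ML(F)$, we have $\bar\rho_i(\xi(\mu))=0$ for all $i$.
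\end{lemma}

The equations for laminations are those of Luo \cite{Luo10}.

\begin{proof}
Lengths are positive, so at most one form in $\mathcal H_i$ can fail to be positive at $\xi(X)$. Since $Q_i>0$, none fails. By \eqref{fricke}, the sum $\sum c_Le^{-L}$ is then less than one. The $c_L$ are positive integers, so the forms in $\mathcal Q_i$ are positive too, and \eqref{fricke} says that $\rho_i=0$.

If $\bar\rho_i$ is sufficiently large at a point of $\mathcal C^\circ$, then $\rho_i>0$ there. Hence $\bar\rho_i$ is bounded on $\xi(\T(F))$. It is homogeneous and continuous, so it vanishes on $\xi(\ML(F))$ by Corollary~\ref{ray} and Theorem~\ref{background}a).
\end{proof}

Let $w_i\in\R^{3k}$ have $(x_i,y_i,z_i)=(1,2,2)$ and all other coordinates zero.

\begin{lemma}\label{compare}
Suppose that $\xi'=\xi+\sum_ju_jw_j$, where $u_i=\max_ju_j>0$. If $\xi,\xi'\in\mathcal C^\circ$, then $\rho_i(\xi')>\rho_i(\xi)$. If $\xi,\xi'\in\mathcal C$, then $\bar\rho_i(\xi')>\bar\rho_i(\xi)$.
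\end{lemma}

\begin{proof}
In passing from $\xi$ to $\xi'$, each form in $\mathcal H_i$ increases by at least $u_i$, and $x_i+y_i+z_i$ increases by $5u_i$. All coordinates are non-negative at both points. Therefore each of $\hat a,\hat b,\hat c,\hat d,\hat x_i$ is multiplied by at most $e^{u_i}$, and each of $\hat y_i,\hat z_i$ by at most $e^{2u_i}$. By inspection, $Q_i$ is multiplied by at most $e^{4u_i}$, so $-\log\sum c_Le^{-L}$ increases by at least $u_i$. This proves the first assertion.

Apply the same estimate to $v\xi$ and $v\xi'$, divide by $v$, and let $v\to\infty$. The minimum of the forms in $\mathcal Q_i$ is seen to increase by at least $u_i$, which proves the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{polytope}]
The map in question is the projectivization of $\pi\circ\xi$, where $\pi:\R^{3k}\to\R^{2k+1}$ has the components
$$\sum_jx_j,\qquad y_i+2\sum_{j\neq i}x_j,\qquad z_i+2\sum_{j\neq i}x_j.$$
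The linear map $\pi$ is onto, and its kernel consists of the vectors $\sum u_jw_j$ with $\sum u_j=0$. Any non-zero vector in the kernel thus has $\max u_j>0$. The image $\pi(\mathcal C)$ is a convex polyhedral cone in the non-negative orthant, with non-empty interior $\pi(\mathcal C^\circ)$. Let $\Pi$ be its projectivization.

By Lemma~\ref{cone}, $\T(F)$ maps into the interior of $\Pi$. Suppose that $X$ and $X'$ have the same image, say $\pi\xi(X')=u\,\pi\xi(X)$ with $u\geq1$. If $\xi(X')\neq u\xi(X)$, then Lemma~\ref{compare} provides an index $i$ with
$$0=\rho_i(\xi(X'))>\rho_i(u\xi(X))\geq\rho_i(\xi(X))=0,$$
which is impossible. So $\xi(X')=u\xi(X)$. Strict monotonicity of $\rho_i$ along rays gives $u=1$, and therefore $X=X'$.

Next let $\mu\in\ML(F)$. We claim that $\xi(\mu)$ is the only point of $\mathcal C$ in its fiber of $\pi$. Indeed, a second such point $\zeta$ would give $0=\bar\rho_i(\xi(\mu))>\bar\rho_i(\zeta)\geq0$ for some $i$, again by Lemma~\ref{compare}. It follows that $\pi\circ\xi$ is injective on $\ML(F)$, and in particular vanishes only at the zero lamination. Since $\xi(\mu)\notin\mathcal C^\circ$, it also follows that $\pi\xi(\mu)\notin\pi(\mathcal C^\circ)$.

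We thus have a continuous injection of the compact space $\overline\T(F)$ into $\Pi$ which sends $\T(F)$ to the interior and $\PML(F)$ to the boundary. The image of $\T(F)$ is open by invariance of domain, and it is closed in the interior by compactness, so it is the whole interior. The image of $\overline\T(F)$ is closed and therefore equals $\Pi$.
\end{proof}

\begin{corollary}
The $2k$ functions $\ell_{K_i'}-2\ell_{K_i}$ and $\ell_{K_i''}-2\ell_{K_i}$ define a homeomorphism of $\T(F)$ onto $\R^{2k}$. The same combinations of intersection numbers define a homeomorphism of $\ML(F)$ onto $\R^{2k}$.
\end{corollary}

\begin{proof}
If two points have the same image, then their vectors $\xi$ differ by some $\sum u_jw_j$. Lemmas~\ref{cone} and \ref{compare}, applied in both directions, show that every $u_j=0$. Both maps are therefore injective. The second is proper by homogeneity. The first is proper by Theorem~\ref{background}c), because the second vanishes only at zero. By invariance of domain, both are homeomorphisms onto $\R^{2k}$.
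\end{proof}

\section{Closing remarks}

Multicurves are measured laminations, so Theorem~\ref{mainthm} identifies the isotopy class of any multicurve on a closed surface by $6g-5$ intersection numbers, with no signs or twisting conventions. The exponent $n$ could be computed from the proof, but we have made no effort to keep it small. The curves in an optimal family must cross pairwise by Proposition~\ref{lower}, and it would be interesting to know whether the number of crossings of each pair can be bounded independently of the genus.

Our two theorems use different families. The curves of $\Gamma_n$ are connected, but we do not claim that their projectivized lengths are injective on $\overline\T(F)$. The family in Theorem~\ref{polytope} has this property, but its members are disconnected when $k\geq2$. We leave open whether $2k+1$ connected simple closed curves can realize $\overline\T(F)$ as a convex polytope.

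\end{document}
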